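\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\w{\dot{w}}
\def\O{{\cal O}}
\def\C{{\cal C}}
\def\kb{\bar{k}}
\def\pf{\noindent{\bf Proof. }}
\def\eop{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{Spherical conjugacy classes and the Bruhat decomposition over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a split connected reductive group over an arbitrary field $k$ and let $x\in G(k)$. We prove that the conjugacy class of $x$ is spherical if and only if, for every separable extension $K/k$ of degree at most $2$, the $G(K)$-class of $x$ meets only Bruhat cells of involutions. The field $k$ alone suffices for all $G$ exactly when it has no separable quadratic extension. For symplectic and orthogonal groups we determine the exceptions.
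\end{abstract}

\noindent{\bf Key words:} rational conjugacy class, spherical variety, Bruhat decomposition, Chevalley group

\noindent{\bf MSC:} 20G15; 20G40; 20E45; 14M27

\section*{Introduction}

A conjugacy class in a connected reductive group $G$ is spherical if a Borel subgroup $B$ has a dense orbit on it. Over an algebraically closed field this property can be read off from the Bruhat cells $BwB$ that the class meets. Cantarini, Carnovale and Costantini \cite{ccc} expressed it by a dimension formula. Carnovale \cite{car1,car2} then proved, in zero or good odd characteristic, that a class is spherical if and only if it meets only cells with $w^2=1$, and she extended this to classes twisted by a diagram involution in \cite{car3}. Costantini \cite{cos1,cos2} observed that the proofs in \cite{car1,car2} only need the characteristic to be different from $2$, and he treated characteristic $2$ through a classification of the spherical classes. In all these papers the field is algebraically closed.

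If $G$ is split over any field $k$, the group $G(k)$ still has a Bruhat decomposition, and the cells met by a $G(k)$-class are an invariant of that class. This invariant appears in the work of Ellers and Gordeev \cite{eg} on Chevalley groups. In the language of buildings it is the displacement spectrum of an automorphism. Neyt, Parkinson and Van Maldeghem \cite{npv} classified the automorphisms whose spectrum lies in one class of the Weyl group; for those displacing every chamber to an opposite one, see \cite{dpv}.

We ask whether this rational invariant still detects sphericity. There are two obstacles. A class may meet a cell without having a rational point there, and over a finite field the rational points are not dense. Our main result is that one quadratic equation is all that separates the rational statement from the geometric one. We write $\O_x$ for the conjugacy class of $x$ over an algebraic closure of $k$.

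\medskip

\noindent{\bf Theorem A} {\it Let $G$ be a split connected reductive group over a field $k$ and let $x\in G(k)$. Then $\O_x$ is spherical if and only if, for every separable extension $K/k$ with $[K:k]\leq2$, the $G(K)$-class of $x$ is contained in $\bigcup_{w^2=1}BwB$.}

\medskip

There is no restriction on the characteristic or on the size of $k$. For instance, the sphericity of an element of $G({\mathbb F}_q)$ is decided in the finite group $G({\mathbb F}_{q^2})$, for every $q$. For algebraically closed $k$ we recover Carnovale's theorem and its extensions to other characteristics, without using any classification of conjugacy classes. The quadratic extensions cannot be avoided, and we find the exact range of fields over which the original statement holds word for word.

\medskip

\noindent{\bf Theorem B} {\it Consider the assertion: if the $G(k)$-class of $x\in G(k)$ is contained in $\bigcup_{w^2=1}BwB$, then $\O_x$ is spherical. It holds for all split $G$ if and only if $k$ has no separable quadratic extension. It holds over every field if all simple factors of $G$ are of type $A$.}

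\medskip

For the symplectic and orthogonal groups we describe all failures of this assertion. Let $b$ be the invariant non-degenerate bilinear form on the natural module, with $\varepsilon=1$ in the orthogonal case and $\varepsilon=-1$ in the symplectic case, where every vector counts as singular.

\medskip

\noindent{\bf Theorem C} {\it Let $G$ be a split group $Sp(V)$ with $\dim V\geq4$ or $SO(V)$ with $\dim V\geq5$, and let $x\in G(k)$. The $G(k)$-class of $x$ is contained in $\bigcup_{w^2=1}BwB$ if and only if either $\O_x$ is spherical, or every singular vector $v\in V$ with $b(v,xv)=0$ satisfies $xv+\varepsilon x^{-1}v\in kv$.}

\medskip

Theorem A covers the exceptional groups, but we do not obtain an analogue of Theorem C for them.

The outline of the proof of Theorem A comes from \cite{car2}: one studies the largest cell $BwB$ met by the class, shows that its elements are centralized by a torus, and reduces to a subgroup in which $w$ acts as $-1$. The arguments there use case-by-case computations and an algebraically closed field. Here they are replaced by one lemma on cocharacters (Lemma \ref{key}), which needs only rational conjugations and applies to cells other than the largest one.

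Notation is fixed in \S\ref{prelim}. In \S\ref{rational} we prove the necessity of the condition in Theorem A, and we work out the classical groups far enough to produce the counterexamples for Theorem B. The lemma on cocharacters and its consequences for the largest cell are in \S\ref{maximal}. The case $w_0=-1$, which is the only place where quadratic extensions are needed, occupies \S\ref{bigcell}. The three theorems are proved in \S\ref{dense}.

\section{Preliminaries}\label{prelim}

Let $k$ be a field with algebraic closure $\kb$. All extensions $K$ of $k$ are taken inside $\kb$, and algebraic groups are identified with their $\kb$-points. Let $G$ be a split connected reductive $k$-group, $T$ a split maximal torus and $B=TU$ a Borel subgroup. We write $\Phi\supset\Phi^+\supset\Delta$ for the roots, the positive roots and the simple roots, $W$ for the Weyl group, $\ell$ for the length and $w_0$ for the longest element. The identity counts as an involution, and in a simply-laced system all roots count as long. A symbol $\w$ denotes a representative of $w$ in $N(T)$. We put $S_w=\{t\in T\mid \w t\w^{-1}=t\}^\circ$; this torus is generated by the images of the cocharacters fixed by $w$.

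The root subgroups $X_\gamma$ are parametrized over $k$ by a Chevalley system $x_\gamma$, see \cite{st}. Thus $n_\gamma=x_\gamma(1)x_{-\gamma}(-1)x_\gamma(1)$ represents the reflection $s_\gamma$, and $n_\gamma x_\delta(c)n_\gamma^{-1}=x_{s_\gamma\delta}(\pm c)$. We put $G_\gamma=\langle X_\gamma,X_{-\gamma}\rangle$. By the commutator formula,
\begin{equation}\label{commute}
[G_\alpha,X_\gamma]=1\quad\mbox{ if $\gamma\perp\alpha$, and either $\alpha$ is long or ${\rm char}\,k=2$.}
\end{equation}

For $\Pi\subset\Delta$ we denote by $\Phi(\Pi)$, $W_\Pi$, $w_\Pi$ and $P_\Pi$ the root subsystem, its Weyl group, its longest element and the standard parabolic subgroup. The unipotent radical of $P_\Pi$ is $P_\Pi^u$. For $\Pi=\{\alpha\}$ we write $P_\alpha$ and $P^u_\alpha$.

If $\Gamma$ is a closed subset of some positive system of $\Phi$, the group $U(\Gamma)$ generated by the $X_\gamma$, $\gamma\in\Gamma$, is the product of these subgroups in any order, with uniqueness of expression. We have $U(\Gamma)\cap U(\Gamma')=U(\Gamma\cap\Gamma')$ by \cite[14.4]{borel}. If $\alpha$ is a simple root of a positive system $R$, the {\em $\alpha$-coordinate} of $u\in U(R)$ is the scalar $a$ with $u\in x_\alpha(a)U(R\setminus\{\alpha\})$. It is additive in $u$.

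Conjugation is written $g.x=gxg^{-1}$. The class $\O_x=G.x$ is {\em spherical} if it contains a dense $B$-orbit, or equivalently if it contains finitely many $B$-orbits \cite{knop}. Since the $P_\alpha$ generate $G$ together with $B$,
\begin{equation}\label{density}
B.x\mbox{ is dense in }\O_x\quad\mbox{ if }\quad P_\alpha.x\subset\overline{B.x}\mbox{ for all }\alpha\in\Delta.
\end{equation}
The map from $\O_x$ onto the class of the image of $x$ in the adjoint group has finite fibres. Hence the density of $B.x$ may be checked in the adjoint group, one simple factor at a time.

\section{Rational classes and Bruhat decomposition}\label{rational}

We adapt the terminology of \cite{car2}.

\begin{definition}
An element $x\in G(K)$ is $K$-quasi-spherical if all its $G(K)$-conjugates lie in $\bigcup_{w^2=1}BwB$.
\end{definition}

\begin{remark}\label{heredity}{\rm
The group $G(K)$ is transitive on the Borel $K$-subgroups. So $x$ is $K$-quasi-spherical if and only if the relative position of $B'$ and $xB'x^{-1}$ is an involution for each such subgroup $B'$. In particular the notion does not depend on $B$, and it passes to the simple factors of the adjoint group. It also passes to any Levi subgroup $H$ containing $T$ and $x$, because $(B\cap H)w(B\cap H)\subset BwB$.}
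\end{remark}

The next statement is \cite[Theorem 2.7]{car1} in zero or good odd characteristic; see also \cite[\S3]{cos2}. We give a proof for all characteristics, based on three known facts. An element of a Weyl group is elliptic if it fixes no nonzero vector in the reflection representation.
\begin{enumerate}
\item[(a)] Any $w\in W$ can be taken to an element of minimal length in its class by conjugations by simple reflections, none of which increases the length. An element of minimal length in its class is elliptic in the smallest $W_\Pi$ containing it \cite[\S3.1, Theorem 3.2.9]{gp}.
\item[(b)] If $G$ is semisimple and $w$ is elliptic of minimal length in its class, every element of $BwB$ has finite centralizer in $B$ \cite[Theorem 5.2]{lu}.
\item[(c)] If $G$ is semisimple and $BwB$ meets a conjugacy class in a dense subset, then $w^2=1$ \cite[Corollary 2.11, Lemma 3.1]{clt}.
\end{enumerate}

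\begin{proposition}\label{necessary}
If $\O_x$ is spherical, then $x$ is $\kb$-quasi-spherical.
\end{proposition}
\pf Suppose not, and let $w$ be of minimal length among the non-involutions whose cell meets $\O_x$. Let $s$ be a simple reflection with $sw<w$. As $BwB=BsB\cdot BswB$, the class meets $BswB\cdot BsB$. If $\ell(sws)=\ell(w)$, it therefore meets $BswsB$. If $\ell(sws)<\ell(w)$, it meets $BswsB$ or $BswB$. Neither $sws$ nor $sw$ is then an involution, since multiplication by $s$ lengthens $sw$ on the left and shortens it on the right. So the second case is excluded by minimality. The same holds if $ws<w$, and if $sw>w$ and $ws>w$ then $sws=w$ or $sws$ is longer than $w$.

By (a), $w$ has minimal length in its class and is elliptic in some $W_\Pi$. Take $y\in\O_x\cap BwB\subset P_\Pi$. Let $\bar y$ and $\bar B$ be the images of $y$ and $B$ in the adjoint group of $P_\Pi/P_\Pi^u$. The class of $\bar y$ is spherical, because $B$ has finitely many orbits on $P_\Pi.y$. By (b) the orbit $\bar B.\bar y$ has dimension $\dim\bar B$, so it is the dense orbit. This contradicts (c).\eop

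\subsection{The case of the symplectic and orthogonal groups}\label{classical}

Let $V$ be a $k$-space of dimension $N$. It carries either a non-degenerate alternating form $b$, or a quadratic form $q$ of maximal Witt index whose polar form $b$ is non-degenerate. We take $G=Sp(V)$ with $N\geq4$ and $\varepsilon=-1$, or $G=SO(V)$ with $N\geq5$ and $\varepsilon=1$. A {\em zero} of an isometry $x$ is a singular vector $v\neq0$ in $V$ with $b(v,xv)=0$. It is {\em degenerate} if $xv+\varepsilon x^{-1}v\in kv$.

\begin{proposition}\label{criterion}
An element $x\in G(k)$ is $k$-quasi-spherical if and only if
\begin{equation}\label{star}
\langle v,xv\rangle\mbox{ is $x$-stable for every zero $v$ of $x$.}
\end{equation}
This holds in particular if all zeros of $x$ are degenerate.
\end{proposition}
\pf By a flag we mean a complete flag $F$ in $V$ with $F_{N-i}=F_i^\perp$ and with $F_i$ totally singular for $i\leq N/2$. Given $F$, there are a basis $e_1,\ldots,e_N$ and a permutation $w$, commuting with $i\mapsto N+1-i$, such that
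$$F_i=\langle e_1,\ldots,e_i\rangle,\qquad xF_i=\langle e_{w(1)},\ldots,e_{w(i)}\rangle,$$
and $b(e_i,e_j)=0$ unless $i+j=N+1$. By Remark \ref{heredity}, $x$ is $k$-quasi-spherical if and only if $w^2=1$ for all $F$.

Suppose that this is so, and let $v$ be a zero that is not an eigenvector. Choose $F$ with $F_1=kv$ and $F_2=\langle v,xv\rangle$. Then $w(1)=2$, so $w(2)=1$. Hence $x^{-1}v\in F_2$, and $F_2$ is stable.

Conversely, we show by induction on $N\geq0$ that $w^2=1$ for every isometry satisfying \eqref{star}. Let $N\geq2$ and $j=w(1)$.

If $j\neq N$, then $e_1$ is a zero and $D=\langle e_1,e_j\rangle$ is stable and totally singular. If $j\neq1$ we get $x^{-1}e_1\in D\setminus ke_1$, so $w(j)=1$. Thus $w$ restricts to an involution of $\{1,j,N+1-j,N\}$. Its restriction to the other indices is the permutation attached to the flag and the isometry induced on $D^\perp/D$. This isometry satisfies \eqref{star}, since its zeros lift to zeros of $x$.

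If $j=N$, then $w$ interchanges $1$ and $N$, and $b(e_1,xe_1)\neq0$. Each vector of $e_1^\perp/ke_1$ has a unique representative $y$ with $xy\in e_1^\perp$, which we call normal. The rule $\bar x\bar y=\overline{xy}$, for normal $y$, defines an isometry of $e_1^\perp/ke_1$. The permutation attached to $\bar x$ and the induced flag is the restriction of $w$ to $\{2,\ldots,N-1\}$. If $\bar y$ is a zero of $\bar x$, its normal representative $y$ is a zero of $x$. Then $x^2y\in\langle y,xy\rangle\subset e_1^\perp$, so $xy$ is normal and $\bar x^2\bar y\in\langle\bar y,\bar x\bar y\rangle$. Hence $\bar x$ satisfies \eqref{star}, and induction applies in both cases.\eop

\begin{proposition}\label{counter}
Suppose that $k$ has a separable quadratic extension $K$. If $G=SO(V)$ with $N\geq7$, there is a non-spherical class $\O$ with
$$\emptyset\neq\O\cap G(k)\subset\bigcup_{w^2=1}BwB.$$
If $G=Sp(V)$ and ${\rm char}\,k\neq2$, there is a $k$-quasi-spherical element whose class is not spherical.
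\end{proposition}
\pf Let $G=SO(V)$ and let $\nu$ be the norm form of $K$. The form $\nu\perp-\nu$ is hyperbolic, and in odd dimension all non-degenerate isotropic ternary forms are similar. So we can write $V=E\perp V_0$, where $E$ is $K$ with a multiple of $\nu$, and $V_0$ contains a totally singular plane $\langle e,f\rangle$. Choose $z\in K\setminus k$ of nonzero trace. Then $t=z/\bar z$ has norm $1$ and is not in $k$. Let $x$ act on $E$ as multiplication by $t$, and on $V_0$ by $v\mapsto v+b(v,e)f-b(v,f)e$.

Let $y\in\O_x\cap G(k)$. Then $V=E'\perp V_0'$, where $E'$ is a plane on which $y$ has eigenvalues $t^{\pm1}$ and $V_0'=\ker(y-1)^2$. The plane $E'$ is anisotropic, because its singular lines over $\kb$ are eigenlines of $y$. The space $(y-1)V_0'$ is totally singular. For a singular vector $v=v_1+v_0\in E'\perp V_0'$ we obtain
$$b(v,yv)=-q((y-1)v)=-q((y-1)v_1).$$
Hence the zeros of $y$ lie in $V_0'$ and satisfy $yv+y^{-1}v=2v$. By Proposition \ref{criterion}, $y$ is $k$-quasi-spherical.

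Over $K$, take a $t$-eigenvector $v_1$ of $x$ and a singular $v_0\in V_0$ with $xv_0\neq v_0$. Then $v_1+v_0$ is a zero with minimal polynomial $(X-t)(X-1)^2$. By Propositions \ref{criterion} and \ref{necessary}, $\O_x$ is not spherical.

Let now $G=Sp(V)$ and $K=k(\sqrt{\delta})$. Let $x$ be a transvection on one hyperbolic plane, the negative of a transvection on a second one orthogonal to it, and the identity on their orthogonal complement. The transvections can be chosen so that $b(v,xv)=c_1^2-\delta c_2^2$, where $c_1,c_2$ are coordinates on the two planes. The zeros over $k$ satisfy $x^2v=v$, so they are degenerate. Over $K$ there is a zero with minimal polynomial $(X^2-1)^2$, and we conclude as before.\eop

\section{Maximal $B$-orbits}\label{maximal}

We begin with a rank one computation of the kind used in \cite[\S3]{car1}.

\begin{lemma}\label{rankone}
Let $x=\w u$ be $K$-quasi-spherical, with $\w\in N(T)(K)$ and $u\in U(K)$. If $\alpha\in\Delta$ and $w\alpha\in-\Phi^+\setminus\{-\alpha\}$, then $u\in P_\alpha^u$.
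\end{lemma}
\pf Put $s=s_\alpha$. If $u\notin P_\alpha^u$, then $n_\alpha^{-1}un_\alpha\in BsB$. The root $sws\alpha$ is positive, so
$$n_\alpha^{-1}xn_\alpha\in BswsB\cdot BsB=BswB.$$
Hence $w$ and $sw$ are both involutions. Thus $s$ commutes with $w$, contrary to $w\alpha\neq\pm\alpha$.\eop

The point of the next lemma is that the previous one can be applied repeatedly to the same element, by changing the Borel subgroup.

\begin{lemma}\label{key}
Let $\Pi\subset\Delta$ and $w=w_0w_\Pi$. Let $x=\w u$ be $K$-quasi-spherical, with $\w\in N(T)(K)$ and $u\in U(K)$. Let $\lambda$ be a cocharacter of $T$ fixed by $w$, and put $\Gamma_\lambda=\{\gamma\in\Phi^+\mid\langle\gamma,\lambda\rangle\geq0\}$.
\begin{enumerate}
\item If $u\in U(\Gamma_\lambda\cup(\Phi^+\setminus\Phi(\Pi)))$, then $u\in U(\Gamma_\lambda)$.
\item If $u\in P_\Pi^u$, then $x$ commutes with $S_w$.
\end{enumerate}
\end{lemma}
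\pf For a positive system $R$ put $R_-=\{\gamma\in R\mid\langle\gamma,\lambda\rangle<0\}$. Consider the positive systems with $u\in U(R)$ and $R_-\subset\Phi^+$, such as $\Phi^+$ itself. Choose one with $|R_-|$ minimal. Suppose $R_-\neq\emptyset$, so that it contains a simple root $\delta$ of $R$. We claim that $u\in U(R\setminus\{\delta\})$.

If $\delta\in\Phi(\Pi)$, then $\delta$ is not in the closed set $\Gamma_\lambda\cup(\Phi^+\setminus\Phi(\Pi))$, and the claim follows from the hypothesis. Otherwise $w\delta\in-\Phi^+$, and $\langle w\delta,\lambda\rangle=\langle\delta,\lambda\rangle<0$. Therefore $w\delta\neq-\delta$, and $w\delta\notin R$ because $R_-\subset\Phi^+$. Lemma \ref{rankone}, for the Borel subgroup $TU(R)$, gives the claim.

Now $s_\delta R=(R\setminus\{\delta\})\cup\{-\delta\}$ contradicts the choice of $R$. Hence $R_-=\emptyset$ and $u\in U(\Phi^+\cap R)\subset U(\Gamma_\lambda)$, which is 1.

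If $u\in P^u_\Pi$, then 1 applies to both $\lambda$ and $-\lambda$. So $u$ commutes with the image of every cocharacter fixed by $w$, and 2 follows.\eop

For the rest of this section, $\C$ is the $G(k)$-class of a $k$-quasi-spherical element. We fix $w$ of maximal length such that $\C\cap BwB\neq\emptyset$. The $B$-orbits of the elements of $\C\cap BwB$ are called {\em maximal}. By the Bruhat decomposition of $G(k)$, each of them contains an element $\w u\in\C$ with $\w\in N(T)(k)$ and $u\in U(k)$. The following lemma is the rational form of results in \cite[\S3]{car2}.

\begin{lemma}\label{torus}
Let $\Pi=\{\alpha\in\Delta\mid w\alpha\in\Phi^+\}$, and let $x=\w u\in\C$ be as above.
\begin{enumerate}
\item The element $w$ fixes $\Pi$ pointwise, and $w=w_0w_\Pi$.
\item We have $u\in P_\Pi^u$, and $x$ commutes with $S_w$.
\item If $\alpha\in\Delta$ and $w\alpha\neq-\alpha$, then $x_{-\alpha}(1).x\in BwB$.
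\end{enumerate}
\end{lemma}
\pf 1. Let $\alpha\in\Pi$ with $w\alpha\neq\alpha$. As $w^2=1$, we have $\ell(s_\alpha ws_\alpha)=\ell(w)+2$. Then $n_\alpha.x\in Bs_\alpha ws_\alpha B$, against maximality. So $w$ fixes $\Phi(\Pi)$ pointwise. For $\alpha\in\Delta\setminus\Pi$, the root $w\alpha$ is negative and not in $\Phi(\Pi)$, and $ww_\Pi\alpha$ differs from it by a combination of $\Pi$. Hence $ww_\Pi$ makes every simple root negative.

2. Write $u=u_\Pi u'$ with $u_\Pi\in U(\Phi^+\cap\Phi(\Pi))$ and $u'\in P_\Pi^u$. Let $h\in N(T)(k)$ represent $w_\Pi$, which commutes with $w$. If $u_\Pi\neq1$, then $h.u_\Pi\in B\sigma B$ with $1\neq\sigma\in W_\Pi$. Since $\ell(w\sigma)=\ell(w)+\ell(\sigma)$, we get $h.x\in Bw\sigma B$, against maximality. So $u\in P_\Pi^u$, and Lemma \ref{key} applies.

3. Put $h=x_{-\alpha}(1)$. If $\alpha\in\Pi$, then $h.x\in P_\alpha wP_\alpha=BwB\cup Bws_\alpha B$, and the second cell is excluded by maximality. Otherwise $-w\alpha\in\Phi^+\setminus\{\alpha\}$, and $u\in P_\alpha^u$ by Lemma \ref{rankone}. As $h$ normalizes $P_\alpha^u$,
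$$h.x\in\w X_{-w\alpha}uh^{-1}\subset\w h^{-1}P_\alpha^u\subset X_{-w\alpha}\w U\subset BwB.$$
\eop

\section{The case $w_0=-1$}\label{bigcell}

In this section $w_0$ acts as $-1$ on $\Phi$. We consider $x=\w_0u$, with $\w_0\in N(T)(k)$ and $u\in U(k)$, and we assume that
\begin{equation}\label{Q}
\mbox{$x$ is $K$-quasi-spherical for all separable $K/k$ with $[K:k]\leq2$.}
\end{equation}
Our goal is to show that $B.x$ is dense in $\O_x$. By \S\ref{prelim} and Remark \ref{heredity} we may assume that $G$ is simple and adjoint. Since $w_0$ is the longest element for every positive system, all that follows remains valid when $\Phi^+$ is replaced by another positive system.

Fix $\alpha\in\Delta$ and write
$$x=x'v,\qquad x'=\w_0x_\alpha(a),\qquad v\in P_\alpha^u(k).$$
The element $x'$ normalizes $G_\alpha$, so it acts on the projective line of Borel subgroups of $G_\alpha$. Choose the coordinate $z$ on this line for which $\infty$ and $0$ are the Borel subgroups containing $X_\alpha$ and $X_{-\alpha}$, and $x_\alpha(c)$ acts by $z\mapsto z+c$. Then $\w_0$ acts by $z\mapsto d_\alpha/z$, where $d_\alpha\in k^*$ depends only on $\w_0$ and $\alpha$. So $x'$ acts by
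$$\pi(z)=\frac{d_\alpha}{z+a},$$
whose fixed points are the roots of $z^2+az-d_\alpha$.

Let $A$ be the identity component of the centralizer of $x'$ in $G_\alpha$. It is a one-dimensional torus if $a^2+4d_\alpha\neq0$, and a conjugate of $X_\alpha$ otherwise. In both cases it has the same fixed points as $\pi$, so it moves $\infty$. Hence $BA$ is dense in $P_\alpha$, and
\begin{equation}\label{flow}
P_\alpha.x\subset\overline{B.x}\quad\mbox{ whenever $A$ centralizes $v$.}
\end{equation}

\begin{lemma}\label{fixed}
With the notation above, the following hold.
\begin{enumerate}
\item If $a^2+4d_\alpha\neq0$, then $A$ centralizes $v$. If moreover $\alpha$ is long or ${\rm char}\,k=2$, then $v\in U(\Phi^+\cap\alpha^\perp)$.
\item Suppose that $a^2+4d_\alpha=0$, and that ${\rm char}\,k\neq2$ or $k$ is perfect. Then there is $h\in G_\alpha(k)\setminus B$ such that $A=hX_\alpha h^{-1}$ and
$$h^{-1}vh\in U(\{\gamma\in\Phi^+\setminus\{\alpha\}\mid\langle\gamma,\alpha^\vee\rangle\geq0\}).$$
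If moreover $\alpha$ is long, or $\Phi$ is doubly-laced and ${\rm char}\,k=2$, then $A$ centralizes $v$.
\end{enumerate}
\end{lemma}
\pf An element of $\w_0G_\alpha$ that fixes $0$ and $\infty$ normalizes $T\cap G_\alpha$ and $(\ker\alpha)^\circ$. So it lies in $N(T)$, and as it normalizes $X_\alpha$ it represents $w=w_0s_\alpha$. Note that $w$ fixes $\alpha^\vee$.

1. The two fixed points of $\pi$ are defined over a separable extension $K$ of degree at most $2$. Choose $h\in G_\alpha(K)$ sending $0$ and $\infty$ to them. Then $h^{-1}x'h$ represents $w$, and $h^{-1}vh\in P_\alpha^u$. By \eqref{Q} and Lemma \ref{key}(2), with $\Pi=\{\alpha\}$, the image of $\alpha^\vee$ centralizes $h^{-1}vh$. This image is $h^{-1}Ah$. In particular $h^{-1}vh\in U(\Phi^+\cap\alpha^\perp)$, and the last assertion follows from \eqref{commute}.

2. The only fixed point of $\pi$ is defined over $k$. Choose $h\in G_\alpha(k)$ sending $\infty$ to it. Then $h^{-1}x'h$ acts as a translation $z\mapsto z+c$ with $c\in k^*$. So $A=hX_\alpha h^{-1}$ and $h^{-1}xh=\w x_\alpha(c)h^{-1}vh$ for a representative $\w$ of $w$. Now apply Lemma \ref{key}(1) with $\Pi=\{\alpha\}$ and $\lambda=\alpha^\vee$.

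For the last assertion, let $\langle\gamma,\alpha^\vee\rangle\geq0$. If $\alpha$ is long, $\alpha+\gamma$ is not a root. If $\Phi$ is doubly-laced, it can be a root only when $\gamma\perp\alpha$, and then \eqref{commute} applies in characteristic $2$. So $X_\alpha$ commutes with $h^{-1}vh$.\eop

For the remaining cases we move other roots into simple position, by permuting the factors of $x$ cyclically. This is a form of the cyclic shifts of \cite{gp,eg}.

\begin{lemma}\label{shift}
Let $\Theta\subset\Delta$ have at most one element. Partition $\Phi^+\setminus\Theta$ into sets $\Psi_1,\ldots,\Psi_r$, two roots being in the same set when they span the same subspace together with $\Theta$. The numbering can be chosen so that, for each $i$,
$$R_i=\Theta\cup\Psi_1\cup\cdots\cup\Psi_i\cup(-\Psi_{i+1})\cup\cdots\cup(-\Psi_r)$$
is a positive system in which the simple roots of $\Theta\cup\Psi_i$ are simple. If $u=u_0v_1\cdots v_r$ with $u_0\in U(\Theta)(k)$ and $v_l\in U(\Psi_l)(k)$, then $\w_0u$ is $G(k)$-conjugate to
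\begin{equation}\label{shifted}
\w_0\,\tilde v_{i+1}\cdots\tilde v_r\,u_0v_1\cdots v_i\in\w_0U(R_i),
\end{equation}
where $\tilde v_l=\w_0^{-1}v_l\w_0\in U(-\Psi_l)$.
\end{lemma}
\pf Let ${\rm ht}_\Theta$ be the sum of the coefficients of the simple roots outside $\Theta$, and let $\eta$ be a generic real linear form vanishing on $\Theta$. The function $\eta/{\rm ht}_\Theta$ takes a constant value $f_l$ on $\Psi_l$, and these values are distinct. Number the sets so that $f_1>\cdots>f_r$, and put $\xi=\eta-f_i{\rm ht}_\Theta$. Then $R_i$ consists of the roots on which $\xi>0$, together with $\Phi^+\cap\ker\xi=\Theta\cup\Psi_i$. This gives the first assertion. For the second, conjugate by $v_{i+1}\cdots v_r$.\eop

\begin{lemma}\label{odd}
If ${\rm char}\,k\neq2$, then $A$ centralizes $v$ for every $\alpha\in\Delta$.
\end{lemma}
\pf By Lemma \ref{fixed} we may assume that $\alpha$ is short and that $a^2=-4d_\alpha$, so $a\neq0$. Let $h$ be as in Lemma \ref{fixed}(2). Write $v=v_1\cdots v_r$ as in Lemma \ref{shift}, with $\Theta=\{\alpha\}$. Each $U(\Psi_i)$ is normalized by $G_\alpha$. By uniqueness of expression, $v_i'=h^{-1}v_ih$ involves only roots $\gamma\in\Psi_i$ with $\langle\gamma,\alpha^\vee\rangle\geq0$. We must show that $X_\alpha$ commutes with $v_i'$.

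This is clear if $\{\alpha\}\cup\Psi_i$ is of type $A_1\times A_1$ or $A_2$. Otherwise it is of type $B_2$ or $G_2$. Its second simple root $\beta$ is then long, and $j=-\langle\beta,\alpha^\vee\rangle$ is $2$ or $3$. Put $\mu=\beta+j\alpha$. We have
$$v_i'\in x_{\mu-\alpha}(e)X_\mu X_{2\beta+3\alpha}$$
for some $e\in k$, where the last factor is omitted in type $B_2$. The group $X_\alpha$ commutes with $X_\mu$ and $X_{2\beta+3\alpha}$, while $[x_\alpha(s),x_{\mu-\alpha}(e)]=x_\mu(\pm jes)$. So it suffices to prove that $je=0$.

For $s\in k$ let $y_s=hx_\alpha(s)h^{-1}\in A(k)$, and let $c(s)$ be the $\beta$-coordinate of $y_s^{-1}v_iy_s\in U(R_i)$. Since $h\in X_\alpha n_\alpha TX_\alpha$ and $s_\alpha\mu=\beta$, the $\beta$-coordinate of $hx_\mu(t)h^{-1}$ is $\kappa t$ for some $\kappa\neq0$. Therefore
$$c(s)=c(0)\pm\kappa jes.$$
The element $y_s$ commutes with $x'$, so $y_s^{-1}xy_s=\w_0x_\alpha(a)\prod_ly_s^{-1}v_ly_s$. By Lemma \ref{shift}, this is $G(k)$-conjugate to an element $\w_0\tilde u$, where $\tilde u\in U(R_i)$ has $\alpha$-coordinate $a$ and $\beta$-coordinate $c(s)$.

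If $c(s)^2+4d_\beta\neq0$, Lemma \ref{fixed}(1), applied to $R_i$ and the long root $\beta$, gives $\tilde u\in X_\beta U(R_i\cap\beta^\perp)$. This forces $a=0$, a contradiction. Hence $c(s)^2=-4d_\beta$ for all $s\in k$. As $k$ has at least three elements, $je=0$.\eop

\begin{lemma}\label{even}
If ${\rm char}\,k=2$, then $u=\prod_{\gamma\in\Gamma}x_\gamma(c_\gamma)$, where $\Gamma$ is a set of mutually orthogonal positive roots and $c_\gamma\in k^*$.
\end{lemma}
\pf Use Lemma \ref{shift} with $\Theta=\emptyset$, so that $\Psi_l=\{\gamma_l\}$ and $u=\prod_lx_{\gamma_l}(c_l)$. Suppose $c_i\neq0$, and write the element \eqref{shifted} as $\w_0yx_{\gamma_i}(c_i)$. The root $\gamma_i$ is simple in $R_i$, and $c_i^2+4d_{\gamma_i}\neq0$. By Lemma \ref{fixed}(1) and \eqref{commute}, $y\in U(R_i\cap\gamma_i^\perp)$. By uniqueness of expression, $c_l=0$ for every $l\neq i$ such that $\gamma_l$ is not orthogonal to $\gamma_i$.\eop

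\begin{proposition}\label{minusone}
Let $G$ be split reductive with $w_0=-1$ on $\Phi$, and let $x=\w_0u$ satisfy \eqref{Q}. Then $B.x$ is dense in $\O_x$. If all components of $\Phi$ are of type $A_1$, the assumption \eqref{Q} is not needed.
\end{proposition}
\pf As before, we take $G$ simple and adjoint. In type $A_1$ we have $v=1$, so \eqref{density} and \eqref{flow} give the result. If ${\rm char}\,k\neq2$, it follows in the same way from Lemma \ref{odd}. From now on ${\rm char}\,k=2$.

Suppose that $k$ is finite. By Lemma \ref{fixed}, $A$ centralizes $v$, except possibly for the short simple root in type $G_2$. So let $\Phi$ be of type $G_2$, with simple roots $\alpha$ short and $\beta$ long. We show that $u=1$, which settles this case too.

By Lemma \ref{even}, after conjugation by $N(T)(k)$ we may assume that $u\in X_\alpha X_{3\alpha+2\beta}$. For the simple root $\beta$ we then have $x'=\w_0$ and $v=u$, and the projectivity $z\mapsto d_\beta/z$ is unipotent. It is induced by an element $y$ of the group $A$ attached to $\beta$. By Lemma \ref{fixed}(2), $y$ commutes with $u$. But $y$ interchanges $0$ and $\infty$, so it represents $s_\beta$, and $y.u\in X_{\alpha+\beta}X_{3\alpha+\beta}$. Hence $u=1$.

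Suppose now that $k$ is infinite, and let $\C$ be the $G(k)$-class of $x$. Then $G(k)$ is dense in $G$, so $\C\cap Bw_0B$ is dense in $\O_x$. Let $n_0$ be a product of elements $n_\alpha$ that represents $w_0$. It conjugates $x_\gamma(c)$ to $x_{-\gamma}(c)$ for all $\gamma$, so $n_0^2=1$. All representatives of $w_0$ are $T$-conjugate, because $t^{-1}n_0t=n_0t^2$. By Lemma \ref{even}, every element of $\C\cap Bw_0B$ is therefore $B$-conjugate to an element
$$y=n_0\prod_{\gamma\in\Gamma}x_\gamma(c_\gamma),\qquad c_\gamma\in\kb^*,$$
with $\Gamma$ an orthogonal set of positive roots.

By \eqref{commute}, $y^2=\prod_{\gamma\in\Gamma}x_{-\gamma}(c_\gamma)x_\gamma(c_\gamma)$. A computation in $SL_2$ shows that this is conjugate to $\prod_{\gamma\in\Gamma}\gamma^\vee(t_\gamma)$, where $t_\gamma+t_\gamma^{-1}=c_\gamma^2$. The class of $x^2$ meets $T$ in a finite set, and the coroots $\gamma^\vee$, $\gamma\in\Gamma$, are linearly independent. So $\O_x$ contains only finitely many such elements $y$. Hence finitely many $B$-orbits cover a dense subset of $\O_x$, and one of them is dense.

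Finally, an element of $B$ centralizing $x$ lies in $B\cap xBx^{-1}=T$ and commutes with $\w_0$. The centralizer of $x$ in $B$ is thus finite. So $\dim B.x=\dim B\geq\dim\O_x$, and $B.x$ is dense.\eop

\section{Dense $B$-orbits}\label{dense}

We can now prove Theorem A, together with the assertion on type $A$ in Theorem B.

\begin{theorem}\label{main}
Let $G$ be a split connected reductive group over a field $k$ and let $x\in G(k)$. Then $\O_x$ is spherical if and only if $x$ is $K$-quasi-spherical for every separable extension $K/k$ of degree at most $2$. If all components of $\Phi$ are of type $A$, it is enough that $x$ be $k$-quasi-spherical.
\end{theorem}
\pf Necessity is Proposition \ref{necessary}. For the converse, let $\C$ be the $G(k)$-class of $x$ and let $w$ be as in \S\ref{maximal}. Choose a maximal $B$-orbit of the largest possible dimension. Replacing $x$ by a $G(k)$-conjugate, we may assume that this orbit is $B.x$ and that $x=\w u$ is as in Lemma \ref{torus}. In particular $x$ commutes with $S_w$. We verify \eqref{density} for each $\alpha\in\Delta$.

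Let $w\alpha\neq-\alpha$. By Lemma \ref{torus}(3), the orbit of $y=x_{-\alpha}(1).x$ is maximal. The character $\alpha$ is nontrivial on $S_w$, so $S_w.y$ contains $x_{-\alpha}(c).x$ for all $c\in\kb^*$. It follows that $B.y$ is dense in the irreducible variety $P_\alpha.x$. By the choice of $x$,
$$\dim P_\alpha.x=\dim B.y\leq\dim B.x.$$
Hence $P_\alpha.x\subset\overline{B.x}$.

Let $w\alpha=-\alpha$. The centralizer $H$ of $S_w$ is a split Levi subgroup with root system $\Phi_1=\{\gamma\in\Phi\mid w\gamma=-\gamma\}$. It contains $x$ and $\w$, hence also $u$. So $w$ is the longest element of the Weyl group of $H$, and it acts as $-1$ on $\Phi_1$. By Remark \ref{heredity} and Proposition \ref{minusone}, $(B\cap H).x$ is dense in $H.x$. Since $G_\alpha\subset H$ and $P_\alpha=BG_\alpha$, we get $P_\alpha.x\subset\overline{B.x}$ again. Thus $B.x$ is dense in $\O_x$.

The proper extensions of $k$ were used only in Proposition \ref{minusone}. In type $A$, the positive roots of $\Phi_1$ correspond to the $2$-cycles of $w$. So all components of $\Phi_1$ are of type $A_1$, and no extension is needed.\eop

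Combining this with Proposition \ref{counter} completes the proof of Theorem B.

\begin{corollary}
The following conditions on a field $k$ are equivalent.
\begin{enumerate}
\item In every split connected reductive $k$-group, all $k$-quasi-spherical elements have spherical class.
\item This holds in the split group $SO_8$.
\item The field $k$ has no separable quadratic extension.
\end{enumerate}
If ${\rm char}\,k\neq2$, then $SO_8$ may be replaced by any split simple group of type $B_n$ or $C_n$ with $n\geq2$, or $D_n$ with $n\geq4$.
\end{corollary}
\pf Theorem \ref{main} shows that 3 implies 1, and Proposition \ref{counter} shows that 2 implies 3. The last assertion also follows from Proposition \ref{counter}. Indeed, the examples there are simply connected or orthogonal groups, and they can be transported to the other isogeny types as follows. Images under central isogenies are again examples, by Remark \ref{heredity}. The orthogonal example lifts to the spin group if $t$ is replaced by a suitable square $t^2\notin k$, or more directly if $z$ is chosen with square norm. When $t^2\in k$ for every available $t$, the norm one group of $K$ has exponent dividing $4$, so $k={\mathbb F}_3$; there we may take $t=-1$, which has spinor norm $\nu(\sqrt{-1})=1$. For this choice the computation in Proposition \ref{counter} applies to $x$ itself without change, since it uses only that $E$ is anisotropic and $t\neq1$.\eop

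It remains to prove Theorem C. We return to the notation of \S\ref{classical}.

\begin{theorem}
Let $G=Sp(V)$ or $SO(V)$. An element $x\in G(k)$ is $k$-quasi-spherical if and only if $\O_x$ is spherical or all zeros of $x$ are degenerate.
\end{theorem}
\pf Both conditions are sufficient, by Propositions \ref{necessary} and \ref{criterion}. Suppose that $x$ satisfies \eqref{star} and has a non-degenerate zero $v$. We show that \eqref{star} holds over $\kb$; then $\O_x$ is spherical by Proposition \ref{criterion} and Theorem \ref{main}.

The space $D=\langle v,xv\rangle$ is a stable, totally singular plane. The restriction of $\varphi=x+\varepsilon x^{-1}$ to $D$ is a non-scalar linear polynomial in $x$. Let $p$ be the characteristic polynomial of $x$ on $D$. The module $V/D^\perp$ is dual to $D$. So it is cyclic, and its characteristic polynomial $p^*$ has as roots the inverses of the roots of $p$.

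Let $y\in V$ generate $V/D^\perp$ as a module. The linear forms $b(y,\cdot)$ and $b(y,\varphi\,\cdot)$ are independent on $D$. For $d\in D$ we have
$$b(y+d,x(y+d))=b(y,xy)+b(y,\varphi d),$$
and in the orthogonal case $q(y+d)=q(y)+b(y,d)$. So $y+d$ is a zero for some $d\in D$. By \eqref{star}, it generates a stable plane $D'$ complementary to $D^\perp$, and $p^*(x)D'=0$. In particular $p^*(x)y\in D$. Such vectors $y$ span $V$, so $p^*(x)V\subset D$.

The stable subspace $D\oplus D'$ is non-degenerate. Its orthogonal complement $V_1$ satisfies $p^*(x)V_1\subset D\cap V_1=0$, and by duality $p(x)V_1=0$ as well. If $p=p^*$, then $p(x)=0$ on $V$, and \eqref{star} holds over $\kb$.

Suppose $p\neq p^*$. These polynomials have a common root. This is clear if $V_1\neq0$. If $V_1=0$, then $G=Sp_4$, and the vector $d$ above may be changed by a nonzero $d_0\in D$ with $b(y,\varphi d_0)=0$. Then $d_0$ is killed by both $p(x)$ and $p^*(x)$.

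As $p\neq p^*$, the common root is some $\delta=\pm1$, and $p=(X-\delta)(X-\mu)$ with $\mu\neq\mu^{-1}$. Hence $x$ has eigenvectors $e_+$ and $e_-$ with eigenvalues $\mu$ and $\mu^{-1}$, and it acts as $\delta$ on $\langle e_+,e_-\rangle^\perp$. Let $y$ be a singular vector over $\kb$, with components $c_+e_+$ and $c_-e_-$. Then
$$b(y,xy)=b(y,(x-\delta)y)=\big(\mu^{-1}-\delta+\varepsilon(\mu-\delta)\big)\,b(e_+,e_-)\,c_+c_-.$$
The coefficient of $c_+c_-$ is nonzero. So every zero over $\kb$ is killed by $p(x)$ or by $p^*(x)$, and \eqref{star} holds over $\kb$.\eop

\end{document}
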